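\documentclass[12pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm}

\newcommand{\rk}{\rho}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Flag enumeration and orientability]{Flag enumeration in arrangements
of homotopy spheres and the orientability of matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Billera, Hsiao and Provan asked whether the formulas for the numbers of
chains of faces in a real hyperplane arrangement are lower bounds for
Swartz's arrangements of homotopy spheres, and whether equality forces the
matroid to be orientable. We show that both statements are false in general,
and we prove corrected forms of them. In particular, every matroid has a
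centrally symmetric arrangement without free faces. The number of complete
flags in such an arrangement is at least the predicted one, and the matroid
is orientable if and only if this bound can be attained.
\end{abstract}

\maketitle

\section{Introduction}

By the representation theorem of Folkman and Lawrence \cite{FL}, a matroid is
orientable exactly when its lattice of flats is the intersection lattice of an
arrangement of pseudospheres. The lattice determines the numbers of faces of
the arrangement \cite{Z} and also the numbers of chains of faces
\cite{BS,matroid,BER}. Swartz \cite{Sw} showed that every matroid is
represented by an arrangement of \emph{homotopy} spheres, which can be chosen
so that the formulas for the numbers of faces still hold. He also observed
that the numbers of chains now depend on the arrangement \cite[\S 5]{Sw}.

In their work on the spheres associated with convex geometries, Billera, Hsiao
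and Provan \cite[\S 4]{BHP} suggested that the classical chain formulas might
survive as lower bounds for Swartz's arrangements, and that attaining these
bounds might imply orientability. We answer both questions here. We do not
settle the other question raised there, whether every semimodular lattice has
some regular CW sphere with the predicted numbers of chains.

Throughout, $L$ is a finite geometric lattice of rank $r\ge 2$, with rank
function $\rk$ and M\"obius function $\mu$. We write $d(X)=r-1-\rk(X)$, and we
call $L$ \emph{orientable} if its simple matroid is. Since we count chains of
cells, we work with regular CW complexes.

\begin{definition}
An \emph{$L$-arrangement} is a finite regular CW complex $S=S_{\hat0}$ with
subcomplexes $S_X$, $X\in L$, such that
\begin{enumerate}
\item $S_X\cap S_Y=S_{X\vee Y}$ for all $X,Y\in L$, and
\item $S_X$ has dimension $d(X)$ and is homotopy equivalent to a sphere of
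that dimension.
\end{enumerate}
It is \emph{symmetric} if it has a fixed-point free involution $x\mapsto -x$
that permutes the cells and preserves every $S_X$.
\end{definition}

The cells of $S_X$ of dimensions $d(X)$ and $d(X)-1$ are its \emph{facets} and
\emph{ridges}. We allow an empty cell of dimension $-1$, which is the only
facet of $S_{\hat1}$. For a cell $\sigma$, let $z(\sigma)$ be the largest $X$
with $\sigma\in S_X$. Note that $z(\sigma)=X$ for every facet $\sigma$ of
$S_X$. The arrangement is \emph{fully partitioned} if every cell $\sigma$ is a
facet of $S_{z(\sigma)}$.

For $T\subseteq\{0,\dots,r-1\}$, let $f_T(S)$ be the number of chains of cells
whose set of dimensions is $T$. Put
$\nu(X,Y)=\sum_{X\le Z\le Y}|\mu(X,Z)|$ and
\begin{equation}\label{E:phi}
\phi_T(L)=\sum\ \prod_{i=1}^{k}\nu(X_i,X_{i+1}),
\end{equation}
where the sum is over the chains $X_1<\dots<X_k<X_{k+1}=\hat1$ with
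$\{d(X_1),\dots,d(X_k)\}=T$. Every arrangement of pseudospheres satisfies
$f_T(S)=\phi_T(L)$ \cite[Proposition 4.6.2]{matroid}. In the notation of
\cite{BHP}, the $\phi_T(L)$ are the monomial coefficients of
$\frac12\vartheta(F_{L\cup\{\hat0\}})$. When $T=\{0,\dots,r-1\}$ we drop the
subscript. Thus $f(S)$ counts \emph{complete flags}, and $\phi(L)$ is $2^r$
times the number of maximal chains of $L$.

We will use two ways of saying that the complexes $S_X$ have no boundary. All
chain complexes are augmented and have coefficients in $\mathbb Z/2$. For
$\sigma\in S_X$, let $C_\sigma(X)$ be the cellular chain complex of $S_X$
modulo the cells that do not contain $\sigma$. If $\sigma$ is nonempty, it
computes the local homology of $S_X$ at an interior point of $\sigma$.

\begin{definition}
An $L$-arrangement is \emph{closed} if, in every $S_X$, each cell lies in a
facet and each ridge lies in at least two facets. It is \emph{locally
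spherical} if every $C_\sigma(X)$ has nonzero homology in degree $d(X)$ and in
no other degree.
\end{definition}

Taking $\sigma$ to be a maximal cell or a ridge shows that a locally spherical
arrangement is closed. Our main result is the following.

\begin{theorem}\label{T:main}
Let $L$ be a geometric lattice of rank at least two.
\begin{enumerate}
\item[(a)] Every closed $L$-arrangement satisfies $f(S)\ge\phi(L)$. Every
locally spherical one satisfies $f_T(S)\ge\phi_T(L)$ for all $T$.
\item[(b)] There is a closed symmetric $L$-arrangement.
\item[(c)] The minimum of $f(S)$ over all closed symmetric $L$-arrangements
equals $\phi(L)$ if and only if $L$ is orientable.
\end{enumerate}
\end{theorem}

We prove the bounds in \S 2 and parts (b) and (c) in \S 3. In \S 4 we show
that neither hypothesis in (c) can be dropped. Without closedness, both
suggestions of \cite{BHP} fail already in rank three. Without symmetry, a
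nonorientable matroid can attain all the bounds with an arrangement of circles
on the $2$-sphere.

\section{Lower bounds}

Call a chain of cells \emph{adapted} if each of its members $\sigma$ is a
facet of $S_{z(\sigma)}$. Call an arrangement \emph{thin} if it is closed and
fully partitioned and, in every $S_X$, each ridge lies in exactly two facets.

\begin{proposition}\label{P:complete}
A closed $L$-arrangement satisfies $f(S)\ge\phi(L)$. If equality holds, then
it is thin.
\end{proposition}

\begin{proof}
Fix a maximal chain $\hat1=X_{-1}>X_0>\dots>X_{r-1}=\hat0$. Starting from the
empty cell $\sigma_{-1}$, choose successively a facet $\sigma_i$ of $S_{X_i}$
that contains $\sigma_{i-1}$. Since $\sigma_{i-1}$ is a ridge of $S_{X_i}$,
there are at least two choices at each step. This gives at least $2^r$ adapted
complete flags, and $z$ recovers the chain from each of them. The inequality
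follows.

Suppose equality holds. Then every complete flag is adapted, and exactly $2^r$
of them lie over each maximal chain. Every cell belongs to a complete flag, so
$S$ is fully partitioned. Let $\tau$ be a ridge of $S_X$. Then $z(\tau)$
covers $X$. Take a saturated chain of cells from the empty cell to $\tau$, and
extend its image under $z$ to a maximal chain of $L$ passing through $X$. If
$\tau$ lay in three facets of $S_X$, more than $2^r$ flags would lie over this
maximal chain.
\end{proof}

For the remaining flag numbers we use a homological form of the M\"obius
inversion argument of Zaslavsky (compare \cite[\S 5]{Sw}).

\begin{lemma}\label{L:local}
Let $S$ be locally spherical, let $X\le Y$, and let $\sigma$ be a facet of
$S_Y$. Then at least $\nu(X,Y)$ facets of $S_X$ contain $\sigma$.
\end{lemma}

\begin{proof}
For $Z\le Y$ and a set $A$ of atoms of $[Z,Y]$, put
\[
C(Z,A)=C_\sigma(Z)\Big/\sum_{U\in A}C_\sigma(U).
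\]
We claim that $C(Z,A)$ has no homology below degree $d(Z)$. For $A=\emptyset$
this is the hypothesis. Otherwise take $U\in A$, and let $A'$ consist of the
joins $U\vee U'$ with $U'\in A\setminus\{U\}$. These are atoms of $[U,Y]$ by
semimodularity, and there is an exact sequence
\[
0\to C(U,A')\to C(Z,A\setminus\{U\})\to C(Z,A)\to0 .
\]
Since $d(U)=d(Z)-1$, the claim follows from the long exact sequence by
induction on $|A|$.

When $A$ consists of all the atoms, denote the quotient by $\overline C(Z)$.
Its basis is the set of cells $\tau\ge\sigma$ with $z(\tau)=Z$. Hence
$\chi(C_\sigma(Z))=\sum_{Z\le U\le Y}\chi(\overline C(U))$. Let $b_Z\ge1$ be
the dimension of the homology of $C_\sigma(Z)$. M\"obius inversion and the
alternation of the signs of $\mu$ give
\[
\dim H_{d(X)}\big(\overline C(X)\big)
=\sum_{X\le Z\le Y}|\mu(X,Z)|\,b_Z\ \ge\ \nu(X,Y).
\]
The left side is at most the number of facets of $S_X$ containing $\sigma$.
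\end{proof}

Applying Lemma \ref{L:local} along a chain $X_1<\dots<X_{k+1}=\hat1$, from the
top down, produces at least $\prod_i\nu(X_i,X_{i+1})$ adapted chains over it.
Summing as in \eqref{E:phi} completes the proof of Theorem \ref{T:main}(a).

\section{Orientability}

We show first that a thin symmetric arrangement determines an oriented
matroid. The complexes $S_X$ are not assumed to be manifolds, and they are not
assumed to cross where they meet. The crossing will be forced by the symmetry.

\subsection{Signs}
In this subsection and the next, $S$ is thin and symmetric. Let $[X]$ denote
the sum of all facets of $S_X$. By thinness it is a cycle. Since $S_X$ is a
homotopy sphere of dimension $d(X)$, it is the only nonzero cycle of that
dimension in $S_X$.

\begin{lemma}\label{L:sides}
Suppose $Y$ covers $X$ and $Y\ne\hat1$. There is a function
$\varepsilon_{X,Y}$ from the facets of $S_X$ to $\{\pm1\}$ such that
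\begin{enumerate}
\item the two facets containing a ridge $\tau$ have opposite signs if and only
if $\tau\in S_Y$, and
\item $\varepsilon_{X,Y}(-\sigma)=-\varepsilon_{X,Y}(\sigma)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The cycle $[Y]$ bounds exactly two chains in $S_X$, say $H$ and $H+[X]$. Give
the facets in $H$ the sign $+1$ and the others the sign $-1$. Then (1) holds.
For (2) we must show that $H$ is not invariant under the involution. We use
the chain argument familiar from proofs of the Borsuk--Ulam theorem.

Let $\theta c$ be the sum of a chain $c$ and its image under the involution.
No nonempty cell is mapped to itself, by Brouwer's theorem. So in nonnegative
degrees the kernel and the image of $\theta$ both consist of the invariant
chains. Let $k=d(Y)$ and let $c_0$ be a vertex of $S_Y$. Choose successively
chains $c_i$ in $S_Y$ with $\partial c_i=\theta c_{i-1}$ for $1\le i\le k$.
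This is possible because each $\theta c_{i-1}$ is a cycle of dimension less
than $k$.

No $\theta c_i$ bounds an invariant chain of $S$. Indeed, suppose that
$\theta c_i=\partial\theta u$. Then $c_i+\partial u=\theta u'$ for some $u'$.
For $i=0$ this is impossible, since the left side has an odd number of
vertices. For $i>0$ it gives $\theta c_{i-1}=\partial\theta u'$, and we
descend. In particular $\theta c_k\ne0$, so $\theta c_k=[Y]$. Therefore $H$ is
not invariant.
\end{proof}

Let $X<Z$ with $\rk(Z)-\rk(X)=2$, and let $\sigma$ be a nonempty facet of
$S_Z$. Define a graph $\Gamma(X,\sigma)$ whose vertices and edges are the
ridges and facets of $S_X$ that contain $\sigma$. Each edge has two ends by
regularity, and each vertex has degree two by thinness. So the graph is a
disjoint union of cycles. Its vertices are facets of the complexes $S_Y$ with
$X<Y<Z$, exactly two for each $Y$.

\begin{lemma}\label{L:cycle}
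The graph $\Gamma(X,\sigma)$ is connected.
\end{lemma}

\begin{proof}
The function $\varepsilon_{X,Y}$ changes sign an even number of times around
each cycle. Therefore
\begin{equation}\label{E:same}
\text{the two vertices belonging to $Y$ lie on the same cycle.}
\end{equation}
Let $Y'\ne Y$ also lie strictly between $X$ and $Z$, so that $Y\vee Y'=Z$. A
facet $\tau$ of $S_Y$ is not in $S_{Y'}$. Hence $\varepsilon_{X,Y'}$ takes the
same value $\eta(\tau)$ on both facets of $S_X$ containing $\tau$. Let $H$ be
the sum of the facets of $S_Y$ with $\eta=+1$.

Let $\sigma'$ be a ridge of $S_Y$ outside $S_Z$. It is then outside $S_{Y'}$,
so $\varepsilon_{X,Y'}$ is constant on each cycle of $\Gamma(X,\sigma')$. By
\eqref{E:same}, applied to this graph, the two facets of $S_Y$ containing
$\sigma'$ have the same value of $\eta$. Thus $\partial H$ is a cycle in
$S_Z$. By Lemma \ref{L:sides}(2), $H$ is neither $0$ nor $[Y]$, so
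$\partial H\ne0$. It follows that $\partial H=[Z]$.

In particular, $\eta$ takes different values on the two facets of $S_Y$
containing $\sigma$. The cycle of $\Gamma(X,\sigma)$ through these two
vertices must therefore contain a vertex belonging to $Y'$, and by
\eqref{E:same} it contains both. Since $Y'$ was arbitrary, this cycle is the
whole graph.
\end{proof}

\begin{lemma}\label{L:sign}
Let $e$ be an atom of $L$ and let $\sigma$ be a cell not in $S_e$. Then
$\varepsilon_{\hat0,e}$ is constant on the facets of $S$ containing $\sigma$.
\end{lemma}

\begin{proof}
We use induction on the rank of $Z=z(\sigma)$. Ranks $0$ and $1$ are clear, so
assume $\rk(Z)\ge2$. By induction, each cell covering $\sigma$ has a well
defined sign. Two such cells have the same sign if they lie in a common cell.
By Lemma \ref{L:cycle}, all the cells covering $\sigma$ in $S_X$ have the same
sign whenever $[X,Z]$ has rank two. In the geometric lattice $[\hat0,Z]$, any
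two coatoms are linked by a sequence of coatoms in which consecutive ones
cover a common element. So all the cells covering $\sigma$ have the same sign.
Every facet containing $\sigma$ contains one of them.
\end{proof}

We denote this constant by $\sigma_e$, and we put $\sigma_e=0$ if
$\sigma\in S_e$.

\subsection{The oriented matroid}
We use the modular elimination criterion of Las Vergnas
\cite[Theorem 3.6.1]{matroid}, stated for cocircuits. Assign to each coatom
$Y$ of $L$ a pair of opposite sign vectors, indexed by the atoms and vanishing
exactly on the atoms below $Y$. These are the cocircuits of an orientation of
$L$ provided the following holds. Whenever $x,y$ belong to distinct coatoms
that cover a common element, and $x_e=-y_e\ne0$, one of the vectors $u$ has
$u_e=0$ and $u_a\in\{0,x_a,y_a\}$ for every atom $a$.

\begin{proposition}\label{P:oriented}
If $L$ has a thin symmetric arrangement, then $L$ is orientable.
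\end{proposition}

\begin{proof}
For a coatom $Y$, the complex $S_Y$ consists of two vertices $\pm x$. Their
sign vectors vanish on the required atoms, and they are opposite by Lemma
\ref{L:sides}(2).

Let $x,y$ and $e$ be as in the criterion. Both vertices lie in some $S_X$ with
$d(X)=1$. This is a connected graph with all degrees two, hence a polygon, and
the involution acts on it as a half-turn. For an atom $a\le X$, the sign at
$a$ vanishes on all of $S_X$. For $a\not\le X$, it vanishes exactly on the
antipodal pair $S_{X\vee a}$. By Lemma \ref{L:sign}, it is constant on each of
the two complementary arcs.

Consider the shorter closed arc from $x$ to $y$. It contains a vertex $u$ with
$u_e=0$, and it contains no antipodal pair. If $u_a\ne0$, the sign at $a$
vanishes at most once on this arc. It is therefore constant from $u$ to $x$ or
from $u$ to $y$, so $u_a\in\{x_a,y_a\}$.
\end{proof}

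Propositions \ref{P:complete} and \ref{P:oriented} show that a closed
symmetric arrangement with $f(S)=\phi(L)$ exists only if $L$ is orientable.
Conversely, an orientable $L$ is represented by a centrally symmetric
arrangement of pseudospheres \cite{FL}, \cite[Chapter 5]{matroid}. Its cell
complex is a closed symmetric $L$-arrangement with $f(S)=\phi(L)$. This proves
Theorem \ref{T:main}(c), once we know that the minimum is taken over a
nonempty set.

\subsection{Existence of closed arrangements}
We start from Swartz's theorem \cite[Theorem 6.1]{Sw}. It provides a fully
partitioned arrangement $(R_X)_{X\in L}$ with a free involution that exchanges
the cells in pairs. These CW complexes need not be regular or closed. To
remove the free faces we use a triangulation $D_2$ of the dunce hat \cite{Ze}
and its iterated suspensions $D_k$. For $k\ge2$, the complex $D_k$ is
contractible and pure of dimension $k$, and each of its ridges lies in at
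least two facets.

\begin{proof}[Proof of Theorem \ref{T:main}(b)]
By induction on $k=d(X)$, we construct simplicial complexes $S_X$ with free
involutions, together with equivariant maps $\psi:R_X\to S_X$ that respect the
inclusions and are homotopy equivalences. For $k\le0$, take $S_X=R_X$.

For $k=1$, let $S_X$ be a polygon on the vertices of $R_X$ in which $x$ and
$-x$ are opposite. Send one edge from each pair in $R_X$ to a path with the
same ends, and extend equivariantly. The resulting map has odd degree on the
unique cycle of $R_X$. Adding a full turn to the path chosen for an edge of
this cycle changes the degree by two. So we can make the degree one.

For $k\ge2$, let $R'$ and $S'$ be the unions of the $R_Y$ and of the $S_Y$
over all $Y>X$. The map $\psi:R'\to S'$ is a homotopy equivalence, because it
is one on all intersections of these subcomplexes. The complex $R_X$ is
obtained from $R'$ by attaching pairs of $k$-cells. For one cell in each pair,
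with attaching map $\alpha$, attach to $S'$ the simplicial mapping cone of a
simplicial approximation to $\psi\alpha$. Attach its mirror image as well.
Then $\psi$ extends equivariantly to a homotopy equivalence from $R_X$ to the
resulting complex.

Finally, for each nonempty simplex $\tau$ of dimension less than $k$ in this
complex, attach a new copy of $D_k$ by identifying one of its faces with
$\tau$. Do this symmetrically for $\tau$ and $-\tau$, and call the result
$S_X$. The homotopy type has not changed. Every simplex now lies in a facet,
and every ridge lies in at least two. The cells added for different $X$ are
distinct, so $S_X\cap S_Y=S_{X\vee Y}$.
\end{proof}

\section{Arrangements of rank three}

Let $S$ be a fully partitioned $L$-arrangement with $r=3$. Each $S_e$ has as
many edges as vertices, and $\chi(S)=2$. It follows that $f_0,f_1,f_2$ and
$f_{01}=2f_1$ have the values \eqref{E:phi}. If $\ell$ is the sum of the
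lengths of the boundaries of the $2$-cells, then $f_{02}=f_{12}=\ell$ and
$f_{012}=2\ell$. On the other hand, $\phi_{02}=\phi_{12}=2f_1$ and
$\phi_{012}=4f_1$. Define the \emph{excess} of $S$ by
\[
\delta(S)=\tfrac12\ell-f_1 .
\]
Then all the bounds $f_T\ge\phi_T$ hold if and only if $\delta(S)\ge0$, and all
are attained if and only if $\delta(S)=0$.

\subsection{Free faces}
We show first that symmetry alone places no restriction on the excess.

\begin{theorem}\label{T:free}
Let $M$ be a simple matroid of rank three and let $s$ be an integer. Then $M$
is a restriction of a simple matroid of rank three that has a symmetric, fully
partitioned arrangement of excess $s$.
\end{theorem}

\begin{proof}
We begin by describing how to extend such an arrangement when an element $e$
is added to the matroid. A flat of rank two containing $e$ either comes from
an old flat of rank two or is a new flat $\{e,a\}$. In the first case it
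already has a pair of vertices. In the second, add two vertices $\pm v$ and
\emph{anchor} $v$ by joining it to any old vertex of $S_a$. This edge and its
mirror image become part of $S_a$.

Now choose one vertex for each flat of rank two containing $e$, and call one
of the chosen vertices the \emph{hub} $c$. Join $c$ by new edges to $-c$ and
to the other chosen vertices. These edges and their mirror images form $S_e$,
which is a digon with pendant edges. For each edge of $S_e$, attach a $2$-cell
bounded by that edge and by a simple path that uses no edge of $S_e$. Again do
this symmetrically. All these steps are elementary expansions of $S$, so we
obtain a symmetric, fully partitioned arrangement for the extended matroid. A
new pair of vertices other than $\pm c$, together with its two pairs of edges
and its pair of $2$-cells of length $\lambda$, contributes $\lambda-4$ to the
excess.

The boundary of the octahedron represents a basis of $M$. Adding the other
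elements gives an arrangement $S^0$ for $M$. Fix a vertex $p$ of $S^0$. Add
elements $a_1,\dots,a_k$ freely to the flat $z(p)$, each with hub $p$ and with
all anchors in $S^0$. Then add elements $e_1,\dots,e_m$ in general position.
For the hub $c_j$ of $e_j$, take the vertex of the flat $\{e_j,a_1\}$,
anchored at $p$.

For $2\le i\le k$, the vertex $v_{ij}$ of the flat $\{e_j,a_i\}$ may be
anchored at $p$, at $-p$, or at a pendant neighbor of $-p$ in the original
$S_{a_i}$. Close up the edge $c_jv_{ij}$ by the path that goes from $c_j$ to
$p$ and continues in $S_{a_i}$. The three choices give $2$-cells of lengths
$3$, $4$ and $5$, so they contribute $-1$, $0$ and $1$.

Anchor each remaining new vertex in $S^0$ or at an earlier hub. Close up the
remaining edges by shortest paths that avoid the vertices $\pm v_{ij}$. Every
vertex involved is joined to $S^0$ by at most two anchoring edges, so the
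lengths of these paths are bounded in terms of $S^0$ alone. Let $\delta_0$ be
the part of the excess that does not come from the $v_{ij}$. It is independent
of the choices made for them, and
\[
|\delta_0|\le C(k+m^2),
\]
where $C$ depends only on $S^0$. The excess can thus be any integer within
$m(k-1)$ of $\delta_0$. This range contains $s$ if $m>C$ and $k$ is large
enough.
\end{proof}

Taking $s<0$ shows that the proposed lower bounds fail. If $M$ is realizable
over $\mathbb R$, then so is the extension constructed above, so they fail
even for the matroids of real hyperplane arrangements. Taking $s=0$ and $M$
the Fano plane gives a nonorientable matroid that attains all the bounds.

\subsection{Arrangements without symmetry}
The next example has no free faces, and its ambient complex is a manifold.

\begin{theorem}\label{T:touch}
There is a nonorientable geometric lattice $L$ of rank three with a fully
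partitioned arrangement in which $S$ is a $2$-sphere and each $S_e$ is a
circle. It satisfies $f_T(S)=\phi_T(L)$ for all $T$.
\end{theorem}

\begin{proof}
In the plane, take the vertical lines $x=-2,-1,0,1$, the horizontal lines
$y=-1,0,1,2$, and the three curves
\[
\alpha:\ y=x,\qquad \beta:\ y=-x,\qquad \gamma:\ y=\max(x/2,\,2x).
\]
Note that $\gamma$ touches $\alpha$ at the origin without crossing it. Close
the plane to a disk by adding one point for each direction, and double the
disk along its boundary. The doubled curves and the boundary are twelve
circles on a $2$-sphere. Their intersection points fall into pairs. Each
circle contains both or neither of the points of a pair, and any two circles
share exactly one pair. So the pairs are the coatoms of a geometric lattice
$L$ of rank three whose atoms are the circles. The union of the circles is a
$2$-connected graph, so it defines a regular cell structure on the sphere.
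Every edge lies in two $2$-cells, and the excess is zero.

Suppose $L$ were orientable. Represent it by pseudolines in the projective
plane, and remove the one corresponding to the boundary circle. We keep the
names of the other curves and of the grid points $(i,j)$. Every nonvertical
pseudoline crosses the four vertical ones in the same order, up to reversal.
Record this order by real numbers $\xi_i$ with $\xi_0=0<\xi_1$. Define
$\eta_j$ in the same way for the horizontal ones. Along each of
$\alpha,\beta,\gamma$, the grid points give a monotone relation between
$\xi_i$ and $\eta_j$.

Since $\alpha$ contains $(0,0)$ and $(1,1)$, it is increasing. It also
contains $(-1,-1)$, so $\xi_1-\xi_{-1}$ and $\eta_1-\eta_{-1}$ have the same
sign. Hence $\beta$, which contains $(1,-1)$ and $(-1,1)$, is decreasing. As
$\beta$ contains $(0,0)$, we get $\xi_{-1}<0$ and $\eta_{-1}<0$. As it also
contains $(-2,2)$, the numbers $\xi_1-\xi_{-2}$ and $\eta_2-\eta_{-1}$ have
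the same sign. Hence $\gamma$, which contains $(1,2)$, $(0,0)$ and $(-2,-1)$,
is increasing, and $\xi_{-2}<0$. So $(0,0)$ lies between $(1,2)$ and $(-2,-1)$
on $\gamma$, and these two points are on opposite sides of $\alpha$.

Now compare both points with $(1,-1)$. Moving vertically, we see that $\alpha$
separates $(1,2)$ from $(1,-1)$ if and only if $\eta_2>\eta_1$. Moving
horizontally, we see that it separates $(-2,-1)$ from $(1,-1)$ if and only if
$\xi_{-2}<\xi_{-1}$. These two conditions are equivalent because $\beta$ is
decreasing. So the two points are on the same side of $\alpha$, a
contradiction.
\end{proof}

The sphere in Theorem \ref{T:touch} has a zero map to a nonorientable
geometric lattice, with fibers counted as in \cite[Proposition 4.1]{BHP}. We
conclude by noting that such arrangements of circles do not exist for all
matroids of rank three. Consider a projective plane of order $q$ with $N$
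points. A fully partitioned arrangement of circles would have $2N$ vertices.
Each circle would have at least $q+1$ edges joining vertices from different
pairs, and no two of these $N(q+1)$ edges would have the same ends. Planarity
gives $N(q+1)\le 6N-6$, which fails for $q\ge5$.

\end{document}
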